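\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}

\title{A Short Proof of Bounded Gaps Between Primes in Chebotarev Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Thorner proved that the primes with a prescribed Artin symbol in a Galois extension of $\Q$ have bounded gaps, with explicit bounds. We give a short proof of his theorem, with smaller constants, directly from the Bombieri--Vinogradov theorem and its Chebotarev analogue due to Murty and Murty. One comparison of Euler products yields both main terms of the Maynard--Tao sieve. An average over the size of the simplex shows that Maynard's constant satisfies $M_k>\log k-\gamma$ for every $k\geq2$. The abelian and nonabelian cases are treated together, and no computer calculation is needed.
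\end{abstract}

\maketitle

\section{Introduction}

A weak form of the twin prime conjecture asks for infinitely many pairs of primes within a fixed distance of each other. Goldston, Pintz, and Y{\i}ld{\i}r{\i}m \cite{GPY} reduced this to an equidistribution estimate slightly stronger than the Bombieri--Vinogradov theorem, and Zhang \cite{Zhang} supplied an estimate of the required kind. Maynard \cite{Maynard} and, independently, Tao then found sieve weights for which any positive level of distribution is enough. Maynard obtained gaps of size at most $600$.

Thorner \cite{Thorner} carried this method over to Chebotarev sets. Let $K/\Q$ be a finite Galois extension with group $G$, let $\Delta$ be the absolute value of its discriminant, and let $C\subset G$ be a conjugacy class. Writing $[\frac{K/\Q}{p}]$ for the Artin symbol, put
\begin{equation}\label{cheb}
\cP_C=\Big\{p\nmid\Delta:\Big[\frac{K/\Q}{p}\Big]=C\Big\},\qquad X=\frac{|G|^2\Delta}{|C|\varphi(\Delta)}.
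\end{equation}
We prove the following form of his theorem.

\begin{theorem}\label{main}
Let $\cP_C$ and $X$ be as in \eqref{cheb}.
\begin{enumerate}
\item If $G$ is nonabelian, then $0<p_2-p_1\leq 10Xe^X$ for infinitely many pairs $p_1,p_2\in\cP_C$.
\item If $G$ is abelian and $q$ is the least positive integer with $K\subset\Q(e^{2\pi i/q})$, then $0<p_2-p_1\leq 590q$ for infinitely many pairs $p_1,p_2\in\cP_C$.
\end{enumerate}
\end{theorem}

The bounds in \cite[Theorem 1.1]{Thorner} are $825X^3e^X$ and $600q$. That theorem therefore follows, together with its applications to elliptic curves, newforms, and quadratic forms. Our interest is in the proof, and we do not claim that these constants are the best obtainable.

Earlier proofs have two main steps. The first is the evaluation of the sieve sums. Thorner imports this from \cite[Sections 5 and 6]{Maynard}, where two quadratic forms are diagonalized separately, the two sets of new variables are compared, and a mean value theorem for multiplicative functions is applied to each coordinate. Maynard's later treatment of Chebotarev sets \cite[Theorem 3.5]{Dense} uses a uniform version of that analysis. An alternative uses Fourier integrals, the pole of $\zeta(s)$, and approximation by sums of products of smooth functions; see \cite{Polymath,Vatwani}, and also \cite{VW} for Chebotarev sets.

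We instead write the weights in terms of the functions $1/p-\one_{p\mid n+h_i}$. Their covariances agree with those of a diagonal model up to $O(p^{-2})$. Since $\sum p^{-2}$ converges, both main terms become Riemann sums at once (Lemma \ref{kernel} and Proposition \ref{means}). The weights themselves are Maynard's, apart from small changes of normalization and support. The functions just mentioned are multiples of Ramanujan sums, whose use in the $\Lambda^2$ sieve goes back to Selberg \cite{Selberg}. Granville and Soundararajan \cite{GS} compute moments with the same functions in their proof of the Erd\H{o}s--Kac theorem.

The second step is a lower bound for the variational constant $M_k$, defined in \eqref{Mk} below. For the nonabelian case, Thorner uses Maynard's estimate $M_k>\log k-2\log\log k-2$, which rests on a truncation and a second moment argument. For the abelian case he refers to Granville \cite{Granville}. The constant $600$ comes from Maynard's computer verification that $M_{105}>4$ and from an admissible set found by Engelsma's computer search. We replace these with the single inequality
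\[
M_k>\log k-\gamma,
\]
where $\gamma=0.577\ldots$ is Euler's constant (Proposition \ref{lower}). It gives $M_{100}>4$ by hand, and the primes between $100$ and $700$ then serve as the admissible set.

Our trial function is the product of reciprocals introduced in \cite{Maynard} and developed in \cite{Polymath}. The closest work on this step is that of Lewulis \cite{Lewulis}, who computes the Laplace transforms that we use, and that of Roeling \cite{Roeling}. By inverting Laplace or Fourier transforms, numerically or asymptotically, they obtain sharper bounds in the ranges they treat. We observe that no inversion is needed: comparing the two transforms at one real point already bounds $M_k$.

We quote no sieve estimate and no bound for $M_k$. Besides classical facts about the number and size of primes, we use only the two equidistribution theorems in Lemma \ref{distribution}, on which the earlier proofs also rely.

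\begin{remark}\label{many}
For nonabelian $G$ and any integer $m\geq1$, the proof gives infinitely many sets of $m+1$ primes in $\cP_C$ of diameter at most $10mXe^{mX}$.
\end{remark}

\section{Notation}

The letter $p$ always denotes a prime. The functions $\varphi$, $\mu$, and $\pi$ have their usual meanings, $\omega(u)$ counts the distinct primes dividing $u$, and $[d,e]$ is a least common multiple. For a set of primes $\cP$, we write $\pi_\cP(x;d,c)$ for the number of $p\leq x$ in $\cP$ with $p\equiv c\pmod d$.

Throughout, $\cH=\{h_1,\ldots,h_k\}$ is a fixed set of $k\geq2$ integers. It is \emph{admissible} if it misses a residue class modulo every prime. Let
\[
\cR_k=\{\mathbf t\in[0,\infty)^k:t_1+\cdots+t_k\leq1\}.
\]
We denote by $F$ a symmetric real function on $[0,\infty)^k$ which is continuous on $\cR_k$, vanishes elsewhere, and is not identically zero. Following \cite{Maynard}, set
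\begin{equation}\label{Mk}
I(F)=\int F^2\,d\mathbf t,\quad J(F)=\int\Big(\int F\,dt_k\Big)^2dt_1\cdots dt_{k-1},\quad M_k=\sup_F\frac{kJ(F)}{I(F)}.
\end{equation}

The parameters $R$ and $N$ tend to infinity while all other data, including an integer parameter $D$, stay fixed. Implied constants may depend on the fixed data, except that those in $O_k$, $\ll_k$, and $O_{k,F}$ depend only on the subscripts. In particular, these last do not depend on $D$.

\section{The Maynard--Tao Weights}

Fix an integer $D\geq2$ with $D\geq|h_i-h_j|$ for all $i,j$. Then a prime $p>D$ divides at most one of $n+h_1,\ldots,n+h_k$. For $R>D$, put
\[
Q=\prod_{D<p\leq R}p,\qquad L=\log R\prod_{p\leq D}\Big(1-\frac1p\Big),
\]
and let $\cN$ be the set of positive integers all of whose prime factors divide $Q$. For $r\in\cN$ and $\br=(r_1,\ldots,r_k)\in\cN^k$, define
\[
\psi_r(n)=\mu(r)^2\prod_{p\mid r}\Big(\frac1p-\one_{p\mid n}\Big),\qquad \Psi_\br(n)=\prod_{i=1}^k\psi_{r_i}(n+h_i).
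\]
Our weight is
\begin{equation}\label{weight}
w(n)=\Big(\sum_{\br\in\cN^k}y_\br\Psi_\br(n)\Big)^2,\qquad y_\br=F\Big(\frac{\log r_1}{\log R},\ldots,\frac{\log r_k}{\log R}\Big).
\end{equation}
Only terms with $r_1\cdots r_k\leq R$ contribute, and $w$ has period $Q$.

Let $\E_0$ denote the average over all $n$ modulo $Q$. For $1\leq m\leq k$, let $\E_m$ denote the average over those $n$ modulo $Q$ with $(n+h_m,Q)=1$. We compare $T_m(\br,\bs)=\E_m(\Psi_\br\Psi_\bs)$ with the model
\[
T_0^*(\br,\bs)=\prod_{i=1}^k\frac{\one_{r_i=s_i}}{r_i},\qquad
T_m^*(\br,\bs)=\frac1{r_ms_m}\prod_{i\neq m}\frac{\one_{r_i=s_i}}{r_i}\quad(1\leq m\leq k).
\]
Put $\kappa=k$ if $m=0$, and $\kappa=k+1$ otherwise.

\begin{lemma}\label{kernel}
For $0\leq m\leq k$, we have
\[
\sum_{\br,\bs\in\cN^k}|T_m(\br,\bs)-T_m^*(\br,\bs)|\ll_k\frac{L^\kappa}{D}.
\]
\end{lemma}

\begin{proof}
Fix $p\mid Q$, and first consider only the pairs $(\br,\bs)$ whose entries all lie in $\{1,p,p^2,\ldots\}$. The sum of $T_m^*$ over these pairs is $a_p=(1-1/p)^{-\kappa}$. Let $\varepsilon_p$ be the sum of $|T_m-T_m^*|$ over them. We claim that $\varepsilon_p\ll_k p^{-2}$.

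The pairs with an entry divisible by $p^2$ have $T_m=0$, so they contribute $a_p-(1+1/p)^\kappa\ll_k p^{-2}$. For each of the remaining $4^k$ pairs, call an index $i$ \emph{active} if $p\mid r_is_i$. There are three cases.
\begin{enumerate}
\item \emph{No index other than $m$ is active.} Then $T_m=T_m^*$. Indeed, both equal $1$ if $m=0$, and $\psi_p(n+h_m)=1/p$ throughout the range of $\E_m$ if $m\geq1$.
\item \emph{Exactly one index $i$ is active, and $i\neq m$.} The event $p\mid n+h_i$ has probability $1/p$ or $1/(p-1)$. Hence $\psi_p(n+h_i)$ has mean $O_k(p^{-2})$ and mean square $1/p+O_k(p^{-2})$. The corresponding values of $T_m^*$ are $0$ and $1/p$.
\item \emph{At least two indices are active.} Then $T_m^*\leq p^{-2}$. If $p$ divides none of the $n+h_i$, then $|\Psi_\br\Psi_\bs|\leq p^{-2}$. Otherwise $p$ divides exactly one of them and $|\Psi_\br\Psi_\bs|\leq 1/p$; this has probability at most $k/(p-1)$. Hence $T_m\ll_k p^{-2}$.
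\end{enumerate}
This proves the claim.

By the Chinese Remainder Theorem, the residues of $n$ modulo the primes $p\mid Q$ are independent under $\E_m$. For general $\br,\bs$, the number $T_m(\br,\bs)$ is therefore the product over $p\mid Q$ of the values of $T_m$ at the $p$-parts of $(\br,\bs)$. The same is true of $T_m^*$. Write each factor of $T_m$ as $T_m^*+(T_m-T_m^*)$ and expand. By the triangle inequality, the sum in the lemma is at most
\[
\prod_{p\mid Q}(a_p+\varepsilon_p)-\prod_{p\mid Q}a_p\leq\Big(\exp\Big(\sum_{p\mid Q}\varepsilon_p\Big)-1\Big)\prod_{p\mid Q}a_p\ll_k\frac{L^\kappa}{D},
\]
where we used Mertens' bound $\prod_{p\leq R}(1-1/p)^{-1}\ll\log R$, whose constant is absolute.
\end{proof}

\begin{proposition}\label{means}
As $R\to\infty$, we have
\begin{align*}
\E_0w&=L^k\big(I(F)+O_{k,F}(1/D)+o(1)\big),\\
\E_mw&=L^{k+1}\big(J(F)+O_{k,F}(1/D)+o(1)\big)\qquad(1\leq m\leq k).
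\end{align*}
\end{proposition}

\begin{proof}
We have $\E_mw=\sum y_\br y_\bs T_m(\br,\bs)$. Since $F$ is bounded, Lemma \ref{kernel} lets us replace $T_m$ by $T_m^*$ with an error $O_{k,F}(L^\kappa/D)$. Let $\nu$ be the measure on $[0,1]$ with mass $1/(rL)$ at $\log r/\log R$ for each $r\leq R$ in $\cN$. By the symmetry of $F$, the sum $\sum y_\br y_\bs T_m^*(\br,\bs)$ equals
\[
L^k\int F^2\,d\nu^{k}\qquad\text{or}\qquad L^{k+1}\int F(t_1,\ldots,t_{k-1},t_k)F(t_1,\ldots,t_{k-1},t_{k+1})\,d\nu^{k+1},
\]
according as $m=0$ or $m\geq1$.

A positive integer $r\leq R$ lies in $\cN$ exactly when it has no prime factor $p\leq D$. This is a fixed periodic condition of density $\prod_{p\leq D}(1-1/p)$, so $\nu([0,t])\to t$ for $0\leq t\leq1$. Thus $\nu^\kappa$ converges weakly to Lebesgue measure on $[0,1]^\kappa$. Both integrands are bounded, and are continuous away from at most two hyperplanes. The integrals therefore tend to $I(F)$ and $J(F)$.
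\end{proof}

To pass from a full period to an interval, we need to know that $w$ involves only small moduli.

\begin{lemma}\label{expand}
There are real numbers $\alpha(u,c)$ such that
\[
w(n)=\sum_{\substack{u\mid Q\\ u\leq R^2}}\ \sum_{c\bmod u}\alpha(u,c)\one_{n\equiv c\ (\mathrm{mod}\ u)},\qquad \sum_{c\bmod u}|\alpha(u,c)|\ll(3k)^{\omega(u)}(\log R)^{2k}.
\]
\end{lemma}

\begin{proof}
For squarefree $r$, we have $\psi_r(n)=\sum_{d\mid(r,n)}\mu(d)d/r$. Hence
\[
w(n)=\Big(\sum_{d_i\mid n+h_i\,\forall i}\lambda_\bd\Big)^2,\qquad |\lambda_\bd|\leq\max|F|\Big(\sum_{j\leq R}\frac1j\Big)^k\ll(\log R)^k,
\]
where $\lambda_\bd=0$ unless each $d_i$ divides $Q$ and $d_1\cdots d_k\leq R$. Expand the square. The conditions $[d_i,e_i]\mid n+h_i$ are incompatible unless the $[d_i,e_i]$ are pairwise coprime. In that case they define one class modulo $u=\prod_i[d_i,e_i]$, where $u\mid Q$ and $u\leq R^2$. A given $u$ arises from at most $(3k)^{\omega(u)}$ pairs $(\bd,\be)$, since each prime factor of $u$ belongs to one index $i$ and divides $d_i$, $e_i$, or both.
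\end{proof}

\section{Proof of Theorem \ref{main}}

Let $\cP$ be a set of primes, let $\delta>0$ and $0<\theta<1$, and let $B$ be a positive integer. We will assume that, for every fixed $A>0$,
\begin{equation}\label{level}
\sum_{\substack{d\leq x^\theta\\(d,B)=1}}\max_{(c,d)=1}\Big|\pi_\cP(x;d,c)-\frac{\delta\pi(x)}{\varphi(d)}\Big|\ll\frac{x}{(\log x)^A}\qquad(x\geq2).
\end{equation}

\begin{lemma}[Murty--Murty; Bombieri--Vinogradov]\label{distribution}
The estimate \eqref{level} holds in the following cases.
\begin{enumerate}
\item $\cP=\cP_C$ with $G$ nonabelian, $\delta=|C|/|G|$, $B=\Delta$, and $\theta<2/|G|$.
\item $\cP=\{p\equiv a\pmod q\}$ with $(a,q)=1$, $\delta=1/\varphi(q)$, $B=q$, and $\theta<1/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The theorem of Murty and Murty \cite{MM} (see also \cite{MP}) gives \eqref{level} for $\cP_C$, with $\delta=|C|/|G|$ and $B=\Delta$, whenever $H$ is an abelian subgroup of $G$ meeting $C$ and $\theta<1/\max\{[G:H]-2,2\}$. Take for $H$ a nontrivial cyclic subgroup meeting $C$. Since $|G|\geq6$, the maximum is at most $|G|/2$, which proves (1).

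The Bombieri--Vinogradov theorem \cite[Chapter 28]{Davenport} is \eqref{level} for the set of all primes, with $\delta=B=1$ and any $\theta<1/2$. Restricting it to the moduli $qd$ with $(d,q)=1$ proves (2).
\end{proof}

For the next two propositions, suppose that $\cP$ satisfies \eqref{level} and lies in one class $a$ modulo a divisor $q$ of $B$; we allow $q=1$. Suppose also that $\cH$ is admissible and consists of multiples of $q$. Take $D\geq B$ in the construction of the weight \eqref{weight}, and set
\[
W=\prod_{p\leq D,\ p\nmid B}p,\qquad R=\frac{N^{\theta/2}}{W},\qquad Y=\delta\big(\pi(2N)-\pi(N)\big).
\]
The integers $B$, $W$, and $Q$ are pairwise coprime. By admissibility, there is an integer $b\equiv a\pmod q$ with $(b+h_i,W)=1$ for all $i$. As in \cite{GPY,Maynard,Thorner}, we compare the sums
\[
S_1=\sum_{\substack{N<n\leq2N\\ n\equiv b\ (\mathrm{mod}\ qW)}}w(n),\qquad
S_2^{(m)}=\sum_{\substack{N<n\leq2N\\ n\equiv b\ (\mathrm{mod}\ qW)}}\one_{n+h_m\in\cP}\,w(n).
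\]

\begin{proposition}\label{sums}
For $1\leq m\leq k$, we have
\[
S_1=\frac{N}{qW}\E_0w+o(N),\qquad S_2^{(m)}=\frac{Y}{\varphi(W)}\E_mw+o(N).
\]
\end{proposition}

\begin{proof}
Let $u$ range over the divisors of $Q$ up to $R^2$, and put
\[
\mathcal E(u)=1+\max_{(c,uW)=1}\Big|\pi_\cP(2N;uW,c)-\pi_\cP(N;uW,c)-\frac{Y}{\varphi(uW)}\Big|.
\]
Trivially $\mathcal E(u)\ll N/\varphi(u)$. Since $uW\leq N^\theta$ and $(uW,B)=1$, the estimate \eqref{level} gives $\sum_u\mathcal E(u)\ll N/(\log N)^A$ for every $A$.

We claim that both formulas hold with error $O(\mathcal E(u))$ when $w$ is replaced by the indicator function $f$ of a class $c$ modulo $u$. For the first formula this is clear, as $\E_0f=1/u$. In the second, the condition $n\equiv b\pmod q$ follows from $n+h_m\in\cP$, because $q\mid h_m$. The sum thus counts the primes of $\cP$ in $(N+h_m,2N+h_m]$ which are congruent to $b+h_m$ modulo $W$ and to $c+h_m$ modulo $u$. If $(c+h_m,u)=1$, this count is $Y/\varphi(uW)+O(\mathcal E(u))$, and $\E_mf=1/\varphi(u)$. Otherwise the count is at most $1$, and $\E_mf=0$. This proves the claim.

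By Lemma \ref{expand}, the error for $w$ itself is $\ll(\log N)^{2k}\sum_u(3k)^{\omega(u)}\mathcal E(u)$. The Cauchy--Schwarz inequality gives
\[
\Big(\sum_u(3k)^{\omega(u)}\mathcal E(u)\Big)^2\ll N\prod_{p\leq R}\Big(1+\frac{9k^2}{p-1}\Big)\sum_u\mathcal E(u)\ll N^2(\log N)^{9k^2-A}.
\]
Taking $A$ large completes the proof.
\end{proof}

\begin{proposition}\label{criterion}
Let $\eta=\delta\theta q\varphi(B)/(2B)$, and let $0<\rho<\eta M_k$. Then, for infinitely many $n$, more than $\rho$ of the numbers $n+h_i$ lie in $\cP$.
\end{proposition}

\begin{proof}
Choose $F$ with $\eta kJ(F)>\rho I(F)$. The Prime Number Theorem gives
\[
\frac{YL}{\varphi(W)}=\frac{Y}{W}\frac{\varphi(B)}{B}\log R\sim\eta\frac{N}{qW}.
\]
By Propositions \ref{means} and \ref{sums}, it follows that
\[
\sum_{m=1}^kS_2^{(m)}-\rho S_1=\frac{NL^k}{qW}\Big(\eta kJ(F)-\rho I(F)+O_{k,F}\Big(\frac{\eta+\rho}{D}\Big)+o(1)\Big).
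\]
Fix $D$ large enough that this is positive for all large $N$. Since $w\geq0$, every such $N$ yields an $n\in(N,2N]$ with $\sum_m\one_{n+h_m\in\cP}>\rho$.
\end{proof}

We turn to $M_k$. For a product of functions of one variable, the only obstacle to computing $I$ and $J$ is the constraint $t_1+\cdots+t_k\leq1$. Averaging over dilations of the simplex removes it.

\begin{proposition}\label{lower}
For every $k\geq2$, we have $M_k>\log k-\gamma$.
\end{proposition}

\begin{proof}
We may assume that $M_k$ is finite. Put
\[
g(t)=\frac1{1+kt},\qquad \ell(t)=\int_0^tg(v)\,dv=\frac{\log(1+kt)}{k},\qquad\langle f\rangle=\int_0^\infty f(t)e^{-t}\,dt.
\]
For $z>0$, apply the inequality $kJ(F)\leq M_kI(F)$ to the function $F$ which equals $\prod_ig(zt_i)$ on $\cR_k$. After rescaling the variables by $z$, it reads
\[
k\int\limits_{t_1+\cdots+t_{k-1}\leq z}\ell\Big(z-\sum_{i<k}t_i\Big)^2\prod_{i<k}g(t_i)^2\,dt_i\ \leq\ M_k\,z\int\limits_{t_1+\cdots+t_k\leq z}\ \prod_{i\leq k}g(t_i)^2\,dt_i,
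\]
where all $t_i\geq0$. Multiply by $e^{-z}$ and integrate over $z>0$. On the left, substitute $t_k=z-\sum_{i<k}t_i$. On the right, use $\int_\sigma^\infty ze^{-z}\,dz=(1+\sigma)e^{-\sigma}$ with $\sigma=t_1+\cdots+t_k$. The variables separate, and we obtain
\[
k\langle g^2\rangle^{k-1}\langle\ell^2\rangle\leq M_k\langle g^2\rangle^{k-1}\langle(1+kt)g^2\rangle.
\]
Now $(1+kt)g^2=g$, and $\langle g\rangle=\langle\ell\rangle$ by integration by parts. Since $\langle\ell^2\rangle\geq\langle\ell\rangle^2$, we conclude that
\[
M_k\geq k\langle\ell\rangle=\int_0^\infty\log(1+kt)e^{-t}\,dt>\int_0^\infty\log(kt)e^{-t}\,dt=\log k-\gamma.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\cH_k$ consist of the $k$ smallest primes exceeding $k$. This set misses the class $0$ modulo each $p\leq k$, and is too small to cover the classes modulo any $p>k$. It is therefore admissible, and so is each dilate $q\cH_k$.

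(1) Here $X\geq|G|\geq6$. Take $k=\lfloor2e^X\rfloor$. Then $k>1.8e^X>e^{X+\gamma}$, so $M_k>X$ by Proposition \ref{lower}. Use the first case of Lemma \ref{distribution}, with $q=1$ and $\cH=\cH_k$. As $\theta$ increases to $2/|G|$, the number $\eta$ tends to $1/X$, so we can fix $\theta$ with $\eta M_k>1$. Proposition \ref{criterion} with $\rho=1$ shows that infinitely many translates of $\cH_k$ contain two primes of $\cP_C$.

No element of $\cH_k$ exceeds the $2k$-th prime, and the $j$-th prime is less than $2j\log j$ for $j\geq6$ (see \cite{RS}). Since $X\geq6$, the diameter of $\cH_k$ is at most
\[
4k\log(2k)\leq8e^X(X+\log4)\leq10Xe^X.
\]
Taking $k=\lfloor2e^{mX}\rfloor$ and $\rho=m$ instead proves Remark \ref{many}.

(2) Choose $a$ coprime to $q$ such that the automorphism $e^{2\pi i/q}\mapsto e^{2\pi ia/q}$ restricts to the unique element of $C$. All but finitely many primes $p\equiv a\pmod q$ then lie in $\cP_C$. Use the second case of Lemma \ref{distribution}, for which $\eta=\theta/2$, and take $\cH=q\cH_{100}$. Proposition \ref{lower} gives
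\[
M_{100}>\log100-\gamma>4.60-0.58>4,
\]
so we can fix $\theta<1/2$ with $\eta M_{100}>1$. By Proposition \ref{criterion}, infinitely many translates of $q\cH_{100}$ contain two primes of $\cP_C$. Finally, $\pi(100)=25$ and $\pi(700)=125$, so $\cH_{100}=\{101,103,\ldots,691\}$, and $q\cH_{100}$ has diameter $590q$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Davenport} H. Davenport, \emph{Multiplicative number theory}, 3rd ed., Graduate Texts in Mathematics 74, Springer, New York, 2000.

\bibitem{GPY} D. A. Goldston, J. Pintz, and C. Y. Y{\i}ld{\i}r{\i}m, \emph{Primes in tuples. I}, Ann. of Math. (2) \textbf{170} (2009), 819--862.

\bibitem{Granville} A. Granville, \emph{Primes in intervals of bounded length}, Bull. Amer. Math. Soc. \textbf{52} (2015), 171--222.

\bibitem{GS} A. Granville and K. Soundararajan, \emph{Sieving and the Erd\H{o}s--Kac theorem}, in Equidistribution in number theory, an introduction, Springer, Dordrecht, 2007, 15--27.

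\bibitem{Lewulis} P. Lewulis, \emph{Clusters of primes revisited}, preprint (2026), arXiv:2610.41113.

\bibitem{Maynard} J. Maynard, \emph{Small gaps between primes}, Ann. of Math. (2) \textbf{181} (2015), 383--413.

\bibitem{Dense} J. Maynard, \emph{Dense clusters of primes in subsets}, Compos. Math. \textbf{152} (2016), 1517--1554.

\bibitem{MM} M. R. Murty and V. K. Murty, \emph{A variant of the Bombieri--Vinogradov theorem}, in Number theory (Montreal, 1985), CMS Conf. Proc. 7, Amer. Math. Soc., 1987, 243--272.

\bibitem{MP} M. R. Murty and K. L. Petersen, \emph{A Bombieri--Vinogradov theorem for all number fields}, Trans. Amer. Math. Soc. \textbf{365} (2013), 4987--5032.

\bibitem{Polymath} D. H. J. Polymath, \emph{Variants of the Selberg sieve, and bounded intervals containing many primes}, Res. Math. Sci. \textbf{1} (2014), Art. 12.

\bibitem{Roeling} M. P. Roeling, \emph{NeuralCert: certified computational discovery of extremal mathematical constructions}, preprint (2026), arXiv:2609.30296.

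\bibitem{RS} J. B. Rosser and L. Schoenfeld, \emph{Approximate formulas for some functions of prime numbers}, Illinois J. Math. \textbf{6} (1962), 64--94.

\bibitem{Selberg} A. Selberg, \emph{Remarks on sieves}, in Proceedings of the 1972 Number Theory Conference, Univ. Colorado, Boulder, 1972, 205--216.

\bibitem{Thorner} J. Thorner, \emph{Bounded gaps between primes in Chebotarev sets}, Res. Math. Sci. \textbf{1} (2014), Art. 4. Numbering follows arXiv:1401.6677.

\bibitem{Vatwani} A. Vatwani, \emph{A higher rank Selberg sieve and applications}, Czechoslovak Math. J. \textbf{68} (2018), 169--193.

\bibitem{VW} A. Vatwani and P.-J. Wong, \emph{Patterns of primes in Chebotarev sets}, Int. J. Number Theory \textbf{13} (2017), 1651--1677.

\bibitem{Zhang} Y. Zhang, \emph{Bounded gaps between primes}, Ann. of Math. (2) \textbf{179} (2014), 1121--1174.

\end{thebibliography}

\end{document}
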